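\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\def\pr{\textsf{P}}
\def\ep{\textsf{E}}

\begin{document}

\title{\bf A Short Proof of the Strong Invariance Principle\\
for Random Prime Dirichlet Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Zhang's theorem that the series
$$
X(s)=\sum_{p\ \mathrm{prime}}\frac{\xi_p}{p^{s+1/2}},
$$
whose coefficients are independent copies of a centered random variable $\xi$
with finite variance, stays close to a Brownian motion at time $\log(1/s)$ as
$s\to0$. The partial sums of $\sum_p\xi_p/\sqrt p$ are embedded in a Brownian
motion, and $X(s)$ is written as an average of these partial sums. The two
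almost sure estimates and the $L_2$ estimate of the theorem then come from one
pathwise inequality. The sharper almost sure rate is obtained under the weaker
condition $\ep[\xi^2\log\log|\xi|]<\infty$. The same proof applies to the
critical random Dirichlet series over all the integers.
\end{abstract}

\section{Main results}

Throughout, $\xi,\xi_1,\xi_2,\ldots$ are independent and identically
distributed (i.i.d.) random variables with $\ep\xi=0$ and
$\ep\xi^2=\sigma^2<\infty$. The letter $p$ runs over the primes
$p_1<p_2<\cdots$, and $\log x$ stands for $\ln(x\vee e)$. We study the
behavior near $s=0$ of the two series
\begin{equation}\label{eq:XY}
X(s)=\sum_{p}\frac{\xi_p}{p^{s+1/2}},
\qquad
Y(s)=\sum_{k=1}^{\infty}\frac{\xi_k}{k^{s+1/2}(\log k)^{1/2}},
\qquad s>0.
\end{equation}

The series $Y$ is the critical case $\alpha=-1/2$ of the family
$\sum_k(\log k)^{\alpha}k^{-s-1/2}\xi_k$. For $\alpha=0$ and random signs, a
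law of the iterated logarithm (LIL) is due to Aymone et al.\ \cite{AFM}. An
LIL and a functional central limit theorem under a finite variance were proved
by Buraczewski et al.\ \cite{BDIM} for $\alpha>-1/2$, by Iksanov and Kostohryz
\cite{IK} for $Y$, and by Dong and Iksanov \cite{DI} for $X$. The last two
papers rely on truncation and chaining. It is explained in \cite{IK} that the
obvious shortcut, through a strong approximation of $\xi_1+\cdots+\xi_n$, does
not work.

Zhang \cite{Zhang} recently strengthened the results on $X$ and $Y$ to strong
invariance principles. His proof replaces the coefficients of $Y$ by normal
variables, using two different couplings, one of which rests on Sakhanenko's
inequality. It then approximates the Gaussian series by a Brownian motion,
using covariance estimates, Shao's invariance principle for dependent Gaussian
sequences and Fernique's inequality. Finally it passes from $Y$ to $X$ by means
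of an asymptotic expansion of $p_k$. Our aim is to give a direct proof that
needs none of these steps. Apart from textbook probability, including
Skorokhod's embedding of a single random variable, it uses only Mertens'
estimate for $\sum_{p\le x}1/p$.

The first result is the main theorem of \cite{Zhang}, with a weaker hypothesis
in its last part.

\begin{theorem}\label{th:1}
A version of $\{\xi_p\}$ and a standard Brownian motion $B$ can be defined on
one probability space so that, as $s\to0$,
\begin{equation}\label{eq:as}
X(s)-\sigma B(\log(1/s))
=o\Big(\sqrt{\log(1/s)\log\log\log(1/s)}\Big)\quad a.s.
\end{equation}
and
\begin{equation}\label{eq:L2}
\sup_{s\le t\le1}\big|X(t)-\sigma B(\log(1/t))\big|
=o\Big(\sqrt{\log(1/s)}\Big)\quad\text{in }L_2.
\end{equation}
If in addition
\begin{equation}\label{eq:moment}
\ep\big[\xi^2\log\log|\xi|\big]<\infty,
\end{equation}
then the same Brownian motion satisfies
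\begin{equation}\label{eq:rate}
X(s)-\sigma B(\log(1/s))=O\Big(\sqrt{\log\log(1/s)}\Big)\quad a.s.
\end{equation}
\end{theorem}

In \cite{Zhang}, \eqref{eq:rate} is proved when
$\ep[\xi^2(\log|\xi|)^{1+\epsilon}]<\infty$ for some $\epsilon>0$, a condition
which implies \eqref{eq:moment}. Theorem 1.2 of \cite{Zhang} is recovered with
the same improvement.

\begin{theorem}\label{th:2}
Theorem \ref{th:1} remains true with $\{\xi_k\}$ and $Y$ in place of
$\{\xi_p\}$ and $X$.
\end{theorem}

The idea is to treat the two factors of $p^{-s-1/2}$ differently. The factor
$p^{-1/2}$ goes into the embedding, so that
$\sum_{\ln\ln p\le t}\xi_p/\sqrt p$ is exactly $\sigma B(A(t))$ for a random
clock $A(t)\sim t$. The factor $p^{-s}$ is removed by partial summation, which
gives
$$
X(e^{-t})=\sigma\int_{-\infty}^{\infty}B\big(A(t+u)\big)\,e^{u-e^u}\,du .
$$
The kernel is a fixed probability density with light tails. The theorem is
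thus reduced to a bound on Brownian increments.

The ingredients are classical. Deriving an almost sure invariance principle
from Skorokhod's embedding is the method of Strassen \cite{Strassen}, and a
Skorokhod representation for weighted i.i.d.\ sums was given by Fisher
\cite{Fisher}. Passing from partial sums to a discounted series by partial
summation is familiar for geometric weights (cf.\ Lai \cite{Lai} and Zhang
\cite{Zhang97}), and partial summation is also used in \cite{IK,DI,Zhang}. The
simplification comes from applying it to the embedded weighted sums.

Section \ref{sec:embed} contains the embedding, together with the estimates of
the clock and of the increments. Both theorems are proved in Section
\ref{sec:series}. In Section \ref{sec:remark} we remark that the rate
\eqref{eq:rate} is optimal. The case $\alpha>-1/2$ is not considered here.

\section{Partial sums over the primes: the embedding}\label{sec:embed}

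The case $\sigma=0$ is trivial, so we assume from now on that $\sigma=1$. The
letter $C$ denotes a finite constant and $K$ an almost surely finite random
variable; both may change from line to line. For $t\in\mathbb R$, let
$\mathcal P_t=\{p:\ln\ln p\le t\}$. Mertens' estimate
$\sum_{p\le x}1/p=\ln\ln x+O(1)$, $x\ge2$ (see \cite[Theorem 427]{HW}), can be
written as
\begin{equation}\label{eq:mertens}
\Big|\sum_{p\in\mathcal P_t}\frac1p-t^+\Big|\le C,\qquad t\in\mathbb R.
\end{equation}

We recall the following standard facts (see, e.g.,
\cite[Sections 2.4 and 5.3]{MP}).

\begin{lemma}\label{lem:classical}
Let $W$ be a standard Brownian motion.
\begin{description}
\item[\rm (i)] {\rm (Skorokhod's embedding.)} There is a stopping time
$\tau=\tau(W)$ of $W$ such that $W(\tau)$ has the law of $\xi$ and
$\ep\tau=\ep\xi^2=1$.
\item[\rm (ii)] {\rm (Wald's identity and Doob's inequality.)} Let $\nu$ be a
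stopping time of a filtration in which $W$ is a Brownian motion, and let
$\ep\nu<\infty$. Then $\ep W^2(\nu)=\ep\nu$ and
$\ep\sup_{v\le\nu}W^2(v)\le4\,\ep\nu$.
\end{description}
\end{lemma}

Let $B$ be a standard Brownian motion with its usual filtration
$(\mathcal F_v)$. Put $\theta_0=0$, and for $k\ge1$ define successively
\begin{gather*}
W_k(v)=\sqrt{p_k}\,\big[B(\theta_{k-1}+v/p_k)-B(\theta_{k-1})\big],
\qquad v\ge0,\\
\tau_{p_k}=\tau(W_k),\qquad
\xi_{p_k}=W_k(\tau_{p_k}),\qquad
\theta_k=\theta_{k-1}+\tau_{p_k}/p_k .
\end{gather*}
By induction, scaling and the strong Markov property, $W_k$ is a standard
Brownian motion independent of $\mathcal F_{\theta_{k-1}}$, $\theta_k$ is a
stopping time, and $(\tau_{p_k},\xi_{p_k})$ is
$\mathcal F_{\theta_k}$-measurable. Hence the pairs $(\tau_p,\xi_p)$ are
independent copies of $(\tau,W(\tau))$. This is the version of $\{\xi_p\}$ in
Theorem \ref{th:1}. Since
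$B(\theta_k)-B(\theta_{k-1})=\xi_{p_k}/\sqrt{p_k}$, we have
\begin{equation}\label{eq:embed}
M(t):=\sum_{p\in\mathcal P_t}\frac{\xi_p}{\sqrt p}=B\big(A(t)\big),
\qquad\text{where}\quad
A(t):=\sum_{p\in\mathcal P_t}\frac{\tau_p}{p},\quad t\in\mathbb R .
\end{equation}
Each $A(t)$ is a stopping time. We measure the error of this clock by
$$
H(T)=1+\sup_{t\le T}|A(t)-t^+|,\qquad T\ge1 .
$$

\begin{lemma}\label{lem:clock}
As $T\to\infty$, we have $H(T)=o(T)$ a.s.\ and $\ep(A(T)-T)^+=o(T)$. Under
\eqref{eq:moment}, $H(T)=O(1)$ a.s.
\end{lemma}

\begin{proof}
We truncate as in Kolmogorov's proof of the strong law. We have
$$
\sum_p\pr(\tau_p>p)\le\ep\tau=1,
\qquad
\sum_p\frac{\ep(\tau_p\wedge p)^2}{p^2}
\le\ep\int_0^\infty\Big(\frac{\tau}{x}\wedge1\Big)^2dx=2\,\ep\tau=2 .
$$
By the Borel--Cantelli lemma and Kolmogorov's convergence criterion, the series
$\sum_p(\tau_p-\ep[\tau\wedge p])/p$ converges a.s. Now
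$\ep[\tau\wedge p]=1-r_p$ with $r_p=\ep(\tau-p)^+$, so \eqref{eq:mertens} gives
\begin{equation}\label{eq:H}
H(T)\le K+\sum_{p\in\mathcal P_T}\frac{r_p}{p},\qquad T\ge1 .
\end{equation}
Since $r_p\to0$, the right side is $o(T)$, again by \eqref{eq:mertens}. In
particular $A(T)/T\to1$ a.s., and bounded convergence yields
$$
\ep(A(T)-T)^+=\big(\ep A(T)-T\big)+T\,\ep\big(1-A(T)/T\big)^+=O(1)+o(T).
$$

It remains to show that $\sum_p r_p/p<\infty$ under \eqref{eq:moment}. Let
$\rho$ be the first time at which $|W|=p^{1/8}$. The exit time from an interval
has all moments, so $\ep\rho^2=Cp^{1/2}$ by scaling. Also,
$$
(\tau-p)^+\le(\tau-\tau\wedge\rho)+\rho^2/p,
\qquad
W^2(\tau\wedge\rho)\ge W^2(\tau)\wedge p^{1/4}.
$$
Wald's identity, applied to $\tau$ and to $\tau\wedge\rho$, therefore gives
$r_p\le\ep(\xi^2-p^{1/4})^++Cp^{-1/2}$. By Mertens' estimate,
$$
\sum_p\frac{r_p}{p}
\le\ep\Big[\xi^2\sum_{p\le\xi^8}\frac1p\Big]+C
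\le C\,\ep\big[\xi^2\log\log|\xi|\big]+C<\infty .
$$
The last assertion now follows from \eqref{eq:H}.
\end{proof}

Next we bound the increments of $B$ over times of the size of the clock error.
Let
$$
\omega(T,h)=\sup\big\{|B(v)-B(t)|:\ 0\le t\le T,\ v\ge0,\ |v-t|\le h\big\},
\qquad
D(T)=\omega\big(T,H(T)\big).
$$
The function $D$ is nondecreasing.

\begin{lemma}\label{lem:D}
As $T\to\infty$, we have $D(T)=o(\sqrt{T\log\log T})$ a.s.\ and
$D(T)=o(\sqrt T)$ in $L_2$. Under \eqref{eq:moment}, $D(T)=O(\sqrt{\log T})$
a.s.
\end{lemma}

\begin{proof}
We use a crude form of a well-known inequality (cf.\ \cite[Chapter 1]{CR}):
\begin{equation}\label{eq:tail}
\pr\big(\omega(T,h)>x\sqrt h\,\big)\le\frac{4T}{h}\,e^{-x^2/24},
\qquad 0<h\le T,\ x>0 .
\end{equation}
To see this, note that each pair $t,v$ in the definition of $\omega(T,h)$ lies
in one of the intervals $[(j-2)^+h,(j+1)h]$, where
$1\le j\le\lceil T/h\rceil\le2T/h$. These have length at most $3h$. By the
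reflection principle, the probability that on such an interval $B$ moves more
than $x\sqrt h/2$ away from its initial value is at most $2e^{-x^2/24}$.

Apply \eqref{eq:tail} with $T=2^n$, first with $(h,x)=(2^n/m,5\sqrt{\ln n})$ and
then with $(h,x)=(m,5\sqrt n)$. Both bounds are summable in $n$. Thus, almost
surely, for each integer $m\ge1$ and all large $n$,
$$
\omega(2^n,2^n/m)\le5\sqrt{2^n(\ln n)/m},
\qquad
\omega(2^n,m)\le5\sqrt{mn}.
$$
By Lemma \ref{lem:clock}, for every $m$ we have $H(2^n)\le2^n/m$ eventually.
Under \eqref{eq:moment}, there is a random $m$ with $H(2^n)\le m$ for all $n$.
The two almost sure assertions follow along $T=2^n$, and then for all $T$ by
monotonicity.

For the $L_2$ assertion, let $\epsilon>0$ and $0<\delta<1$. By \eqref{eq:tail},
$$
\pr\big(D(T)>\epsilon\sqrt T\,\big)
\le\pr\big(H(T)>\delta T\big)+4\delta^{-1}e^{-\epsilon^2/(24\delta)} .
$$
Letting $T\to\infty$ and then $\delta\to0$ shows that $D(T)/\sqrt T\to0$ in
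probability. Put $\nu=(A(T)-T)^+$. For $T\ge1$ we have
$T+H(T)\le3T+A(T)\le4T+\nu$. Hence $D(T)\le U+V$, and so
$D(T)\le(D(T)\wedge U)+V$, where
$$
U=2\sup_{v\le4T}|B(v)|,\qquad V=2\sup_{v\le\nu}|B(4T+v)-B(4T)| .
$$
The variable $(D(T)\wedge U)/\sqrt T$ tends to $0$ in probability and is
bounded in $L_4$ by scaling, so it tends to $0$ in $L_2$. Finally, $\nu$ is a
stopping time of $(\mathcal F_{4T+v})_{v\ge0}$. Lemmas \ref{lem:classical}(ii)
and \ref{lem:clock} give $\ep V^2\le16\,\ep\nu=o(T)$.
\end{proof}

\section{The Dirichlet series: an average of partial sums}\label{sec:series}

We now transfer the three estimates of Lemma \ref{lem:D} to the series.

\begin{proof}[Proof of Theorem \ref{th:1}]
Let $g(u)=e^{u-e^u}$, $u\in\mathbb R$. This is a probability density with
finite moments of all orders, and $\int_a^\infty g(u)\,du=\exp(-e^a)$. For
$s=e^{-t}$, the choice $a=\ln\ln p-t$ gives
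$$
p^{-s}=\int_{\mathbb R}I\{p\in\mathcal P_{t+u}\}\,g(u)\,du .
$$
Multiplying by $\xi_p/\sqrt p$ and summing over the finite set $\mathcal P_N$,
we get
$$
\sum_{p\in\mathcal P_N}\frac{\xi_p}{p^{s+1/2}}
=\int_{\mathbb R}M\big((t+u)\wedge N\big)\,g(u)\,du .
$$
Since $|B(v)|\le K(1+v)$ for $v\ge0$, \eqref{eq:embed} and Lemma
\ref{lem:clock} show that $|M(r)|\le K(1+r^+)$ for all $r$. So we may let
$N\to\infty$ by dominated convergence. Almost surely, for all $t$ at once, the
series $X(e^{-t})$ converges and
\begin{equation}\label{eq:average}
X(e^{-t})=\int_{\mathbb R}M(t+u)\,g(u)\,du .
\end{equation}

Let $T\ge1$, $0\le t\le T$ and $u\in\mathbb R$, and put $t'=(t+u)^+$. Both $t$
and $t'$ lie in $[0,T+|u|]$, and $|A(t+u)-t'|\le H(T+|u|)$. Moreover, one can go
from $t'$ to $t$ in at most $1+|u|$ steps of length at most $1\le H(T+|u|)$.
Therefore
\begin{equation}\label{eq:step}
|M(t+u)-B(t)|\le\big|B(A(t+u))-B(t')\big|+|B(t')-B(t)|
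\le(2+|u|)\,D(T+|u|).
\end{equation}
Let $\varphi(T)$ be any one of $\sqrt{T\log\log T}$, $\sqrt T$ and
$\sqrt{\log T}$. In each case $\varphi(T)/T$ is nonincreasing for $T\ge1$, so
$\varphi(T+|u|)\le(1+|u|)\varphi(T)$. From \eqref{eq:average} and
\eqref{eq:step} we obtain the pathwise inequality
\begin{equation}\label{eq:key}
\frac1{\varphi(T)}\sup_{0\le t\le T}\big|X(e^{-t})-B(t)\big|
\le\int_{\mathbb R}\frac{D(T+|u|)}{\varphi(T+|u|)}\,(2+|u|)^2g(u)\,du .
\end{equation}
The right side is at most $C\sup_{r\ge T}D(r)/\varphi(r)$. By Minkowski's
inequality, its $L_2$ norm is at most $C\sup_{r\ge T}\|D(r)\|_2/\varphi(r)$.

Take $T=\ln(1/s)$. With the three choices of $\varphi$, the three assertions of
Lemma \ref{lem:D} give \eqref{eq:as}, \eqref{eq:L2} and \eqref{eq:rate},
respectively. In \eqref{eq:L2}, passing from $\ln(1/t)$ to $\log(1/t)$ changes
the supremum by at most $2\sup_{v\le1}|B(v)|$, which is in $L_2$ and does not
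depend on $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
The first term of $Y(s)$ is $\xi_1\in L_2$; we take it independent of $B$ and
ignore it. Replace the primes by the integers $k\ge2$, and the weights $1/p$ by
$w_k=1/(k\log k)$. The construction of Section \ref{sec:embed} then gives
\eqref{eq:embed} with
$$
\mathcal P_t=\{k\ge2:\ln\ln k\le t\},\qquad
M(t)=\sum_{k\in\mathcal P_t}\sqrt{w_k}\,\xi_k,\qquad
A(t)=\sum_{k\in\mathcal P_t}w_k\tau_k .
$$
With $\tau_k$ truncated at $k$, the proof of Lemma \ref{lem:clock} needs only
that $w_k\le1/k$ and that $\sum_{2\le k\le x}w_k=\ln\ln x+O(1)$. The latter
holds by comparison with an integral. Lemma \ref{lem:D} and
\eqref{eq:average}--\eqref{eq:key} follow as before, now for
$\sum_{k\ge2}\sqrt{w_k}\,\xi_kk^{-s}=Y(s)-\xi_1$.
\end{proof}

\section{A remark}\label{sec:remark}

\emph{Optimality of the rate.} Suppose that $\sigma=1$ and that
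\eqref{eq:moment} holds. Then no coupling can turn the $O$ in \eqref{eq:rate}
into $o$, because $X$ is smoother than a Brownian path. Indeed, by
\eqref{eq:average}, \eqref{eq:step} and Lemma \ref{lem:D}, for all $t\ge1$ and
$0<h\le1$,
\begin{align*}
\big|X(e^{-t-h})-X(e^{-t})\big|
&=\Big|\int_{\mathbb R}\big[M(t+u)-B(t)\big]\big[g(u-h)-g(u)\big]\,du\Big|\\
&\le Kh\sqrt{\log t}\int_{\mathbb R}(3+|u|)^2|g'(u)|\,du
=:K_1h\sqrt{\log t}.
\end{align*}
The existence of such a finite $K_1$ depends only on the law of $X$. Let $B'$
be any standard Brownian motion defined jointly with a version of $X$. By the
second Borel--Cantelli lemma, almost surely, for each rational $h\in(0,1]$ we
have $|B'(n+h)-B'(n)|\ge\sqrt{h\log n}$ for infinitely many integers $n$. The
triangle inequality now gives
$$
\limsup_{t\to\infty}\frac{|X(e^{-t})-B'(t)|}{\sqrt{\log t}}
\ge\sup_{0<h\le1}\frac{\sqrt h-K_1h}{2}>0\quad a.s.
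$$

\end{document}
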